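\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\opm}{M}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fl}{\mathscr{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ti}{{\rm t}}
\newcommand{\mat}[1]{\opm_{#1}(\kk)}
\newcommand{\gX}[1]{\Omega^{(#1)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
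\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Linear size bounds for irreducibility of free loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helton, Klep and Vol\v{c}i\v{c} proved that, in characteristic $0$, a
noncommutative polynomial $f$ is irreducible if and only if its determinant on
$n\times n$ matrices is irreducible for large $n$. The main theorem of this
article shows that every $n\ge 6\deg f-1$ is large enough, for any number of
variables and in any characteristic. This is optimal up to the constant factor.
For an irreducible monic pencil of size $d$ we find the best possible bound,
$n\ge d-1$; the previous one was exponential. We also show that the free locus
Nullstellensatz can be tested at a single matrix size that is linear in the
degree.
\end{abstract}

\maketitle

\section{Introduction}

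The irreducible factors of a commutative polynomial correspond to the components
of its zero set. In a free algebra, factorization \cite{Coh,BHL} is reflected in
the same way by the \emph{free locus} \cite{KV}, the set of matrix tuples at which
a polynomial takes a singular value. Helton, Klep and Vol\v{c}i\v{c}
\cite[Theorems 3.4 and 4.3]{HKV} showed that the determinant of an irreducible
polynomial, or of an irreducible monic pencil, is irreducible on all sufficiently
large matrices. For hermitian pencils this was also proved by Kriel \cite{Kri}.
The results of \cite{HKV} assume invertibility at a scalar point, and this
hypothesis was removed in \cite[Theorems 2.9 and 2.12]{HKV2}. See \cite{Ram} for a
recent application.

These theorems leave open how large the matrices have to be. The proof in
\cite{HKV} repeatedly doubles the matrix size, and gives a bound that is
exponential in the size of the pencil \cite[Remark 3.5]{HKV}. A polynomial must
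first be linearized, and the size of its linearization is not bounded in terms of
its degree alone. Moreover, both \cite{HKV} and \cite{HKV2} rely on trace
identities and assume characteristic $0$. Much more is known about the weaker
question of when the determinant is nonzero. Derksen and Makam \cite{DM} proved
that size $d-1$ suffices for a full pencil of size $d$, and Iwamasa \cite{Iwa}
refined this in terms of the ranks of the coefficients. In this paper we obtain
linear bounds for irreducibility, by an argument that does not use the earlier
irreducibility theorems.

\subsection*{Main results}

Throughout, $\kk$ is an algebraically closed field of \emph{arbitrary}
characteristic, $R=\kk\langle x_1,\dots,x_g\rangle$ is the free algebra, and
$\gX{n}$ is a tuple of generic $n\times n$ matrices. The free locus $\fl(f)$ of a
square matrix $f$ over $R$ is the union of the sets
$$\fl_n(f)=\{X\in\mat{n}^g\colon \det f(X)=0\},\qquad n\ge1.$$

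\begin{thmA}\label{ta:poly}
Let $f\in R$ have degree $\de\ge1$ and let $n\ge6\de-1$. Then $f$ is irreducible
if and only if $\det f(\gX{n})$ is an irreducible polynomial. If
$f(\kk^g)\neq\{0\}$, the same holds for all $n\ge4\de+2$.
\end{thmA}

This is proved as Theorem \ref{t:poly}. The equivalence can fail for every
$n\le\de/2$ (Example \ref{ex:al}), so linear growth in $\de$ is the correct order.

Polynomials $f,h\in R$ are \emph{stably associated} if $f\oplus I=A(h\oplus I)B$
for some invertible matrices $A,B$ over $R$. The Nullstellensatz of
\cite{HKV,HKV2} derives this relation from an inclusion of entire free loci. One
small size turns out to be enough; see Theorem \ref{t:null}.

\begin{thmA}\label{ta:null}
Let $\de\ge1$, let $f,h\in R$ be nonzero of degree at most $\de$, and let
$n\ge18\de-9$. Then $\fl_n(f)\subseteq\fl_n(h)$ if and only if every irreducible
factor of $f$ is stably associated to an irreducible factor of $h$.
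\end{thmA}

A monic pencil $L=I_d-\sum_jA_jx_j$ is called \emph{irreducible} if the $A_j$
generate the algebra $\mat{d}$. Here we determine the exact threshold.

\begin{thmA}\label{ta:pencil}
If $L$ is an irreducible monic pencil of size $d\ge2$, then $\det L(\gX{n})$ is
irreducible for all $n\ge d-1$. For every $d\ge3$ there is such a pencil for which
$\fl_n(L)$ is reducible for all $n\le d-2$.
\end{thmA}

See Theorem \ref{t:pencil} and Example \ref{ex:arrow}. The former also covers
non-monic pencils, and it extends the irreducibility theorem of \cite{HKV2} for
matrices over $R$ to every characteristic, with an explicit bound (Corollary
\ref{c:matrix}).

All three theorems rest on one local criterion, Proposition \ref{p:border}. If the
determinant factors, we find a small tuple $Y$ such that both factors vanish at
every block triangular tuple with $Y$ in the corner. We then show that at a general
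such tuple the lowest order term of the determinant is irreducible, which is a
contradiction. By semicontinuity, the dimension count behind this step can be made
with a triangular complementary block, one row at a time. For polynomials, each row
either imposes the expected number of conditions or performs a step of a Euclidean
algorithm, and the degree bounds the number of such steps.

Several ingredients come from earlier work. Restricting an invariant factor to
block diagonal matrices and comparing degrees is an idea from \cite{HKV}. Lemma
\ref{l:linear} is a variant of Eisenbud's theorem that $1$-generic matrices have
irreducible determinants \cite{Eis}. Dimension counts on incidence varieties give
effective nonvanishing of determinantal semi-invariants in \cite{BDF}. The
operators $\partial_j$ below are the transductions from Cohn's theory of the weak
algorithm \cite[Chapter 2]{Coh}.

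\section{Preliminaries}

This section collects the facts about the free algebra and the two geometric lemmas
that are needed later. We set $\dim\emptyset=-\infty$ and
$\codim\emptyset=\infty$. Thus a negative upper bound on the dimension of a set
says that the set is empty.

\subsection{The free algebra}\label{ss:free}

For $f=\sum_wf_ww\in\opm_d(R)$, where $w$ runs over words and $f_w\in\mat{d}$, we
put $f(X)=\sum_ww(X)\otimes f_w$. With this convention $f(X)$ inherits any block
triangular form of $X$. The derivative of $f$ at $X$ in the direction $E$ is
\begin{equation}\label{e:der}
Df(X)[E]=\sum_{w',j,w''}w'(X)E_jw''(X)\otimes f_{w'x_jw''}.
\end{equation}
A non-invertible $f\in\opm_d(R)$ is an {\bf atom} if it is not a product of two
non-invertible elements of $\opm_d(R)$. The atoms of $R$ are the irreducible
polynomials. We say that $p,q\in R$ are {\bf right coprime} if they have no common
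nonconstant right factor. Every $p\in R$ has a unique expression
$$p=p(0)+\sum_{j=1}^gx_j\,\partial_jp,\qquad \partial_jp\in R,$$
and we write $\partial_\mu=\sum_j\mu_j\partial_j$ for $\mu\in\kk^g$. The following
known results hold in every characteristic.

\begin{enumerate}
\item[(F1)] If $0\ne f\in R$ and $2n>\deg f$, then $\det f(\gX{n})$ is nonzero of
degree $n\deg f$. Indeed, the leading form of $f$ is not an identity of $\mat{n}$
\cite[Lemma 1.4.3]{Row}, and by Amitsur's theorem a nonzero element of the ring of
generic matrices has nonzero determinant \cite[Theorem 3.2.6]{Row}.

\item[(F2)] If $a,b\in R$ and $Ra\cap Rb\neq0$, then $Ra+Rb$ and $Ra\cap Rb$ are
principal left ideals \cite[Section 2.3]{Coh}. Nonzero $f,h\in R$ are stably
associated if and only if $R/Rf\cong R/Rh$ as left modules
\cite[Corollary 0.5.5]{Coh}.

\item[(F3)] Let $d\ge2$, and let $A_j\in\mat{d}$ satisfy
$\dim\sum_jA_jU\ge\dim U$ for all subspaces $U\subseteq\kk^d$. Then
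$\det(\sum_j\gX{n}_j\otimes A_j)\neq0$ for all $n\ge d-1$, by
\cite[Theorem 1]{FR} and \cite[Theorem 1.8]{DM}. We need this only for non-monic
pencils.
\end{enumerate}

The next lemma is one step of our Euclidean algorithm.

\begin{lem}\label{l:step}
Let $p,q\in R$ be nonconstant and right coprime, and let
$r=\lambda_1p+\lambda_2q$ with $(\lambda_1,\lambda_2)\in\kk^2\setminus\{0\}$ and
$r(0)=0$. Then there are $s\in\{p,q\}$ and $\mu\in\kk^g$ such that
$\spa\{r,s\}=\spa\{p,q\}$, the polynomials $s$ and $\partial_\mu r$ are nonzero and
right coprime, and
$$\deg s+\deg\partial_\mu r<\deg p+\deg q.$$
\end{lem}

\begin{proof}
Assume $\deg p\le\deg q$. Take $s=p$ if $\lambda_2\neq0$, and $s=q$ otherwise. Then
$r,s$ span the same space as $p,q$, so they are right coprime, and
$\deg r+\deg s\le\deg p+\deg q$.

Up to scalars, $s$ has only finitely many right factors \cite{BHL}. We recall the
reason. Let $R_e$ be the space of polynomials of degree at most $e$, and take
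$e=\deg s$. Since $R$ is a domain, multiplication defines a morphism
$\PP(R_e)\times\PP(R_e)\to\PP(R_{2e})$. If $\phi$ is a linear functional with
$\phi(s)\neq0$, then the fiber over $[s]$ misses the hyperplane section
$\phi(ab)=0$ of the Segre variety. So this fiber is both projective and affine,
hence finite.

For each nonconstant right factor $b$ of $s$, the subspace
$\{\mu\colon\partial_\mu r\in Rb\}$ of $\kk^g$ is proper, because
$r=\sum_jx_j\partial_jr\notin Rb$. Choose $\mu$ outside these finitely many
subspaces. Then $\partial_\mu r$ is right coprime to $s$, hence nonzero, and
$\deg\partial_\mu r<\deg r$.
\end{proof}

\begin{lem}\label{l:schur}
Let $f,h\in R$ be atoms that are not stably associated. If $0\neq b\in R$ and
$\deg b<\deg h$, then $fb$ and $h$ are right coprime.
\end{lem}

\begin{proof}
Otherwise $fb\in Rb\cap Rh$. By (F2), $Rb+Rh$ is generated by a common right factor
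of $b$ and $h$, so it equals $R$. Also $Rb\cap Rh=Rf'b$ for some $f'$, and
$f\in Rf'$. Hence
$$R/Rf'\cong Rb/(Rb\cap Rh)\cong R/Rh\neq0.$$
Thus $f'$ is a nonconstant right factor of $f$, so $Rf'=Rf$. By (F2), $f$ and $h$
are stably associated, a contradiction.
\end{proof}

\subsection{Invariant factors and families of linear systems}

Part (1) of the following lemma is essentially \cite[Lemmas 2.1 and 2.2]{HKV}. We
give a proof that is valid in any characteristic.

\begin{lem}\label{l:inv}
Let $f\in\opm_d(R)$, and let $P$ be a factor of $\det f(\gX{n})\neq0$.
\begin{enumerate}
\item $P$ is invariant under simultaneous conjugation, and
$P\left(\begin{smallmatrix}T&H\\0&Y\end{smallmatrix}\right)=P(T\oplus Y)$.
\item If $f$ is homogeneous of degree $1$ and $P$ is nonconstant, then $P(X)=0$
whenever the last rows of all the $X_j$ are zero.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\GL_n(\kk)$ acts linearly on $\mat{n}^g$ and fixes $\det f(\gX{n})$
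up to scalars. Being connected, it fixes each of the finitely many irreducible
factors up to scalars. So it acts on $P$ through a character $\det^a$.

(1) Apply this to conjugation. Scalar matrices act trivially, so $a=0$. Conjugation
by $tI\oplus I$ replaces $H$ with $tH$, so $P$ does not depend on $H$.

(2) Apply it to left multiplication. Then $P(SX)=(\det S)^aP(X)$, so $P$ is
homogeneous of degree $an$ and $a>0$. Now take $S=I_{n-1}\oplus t$.
\end{proof}

\begin{lem}\label{l:count}
Let $V$ be a closed subset of an affine space $\cS$, and let
$\Theta\colon V\to\kk^{e\times b}$ be a regular map. For $\lambda\in\kk^e$ put
$V^\lambda=\{\xi\in V\colon\lambda^\ti\Theta(\xi)=0\}$. Then the set
$\{(\xi,y)\in V\times\kk^b\colon\Theta(\xi)y=0\}$ has codimension at least
$$\min\Big\{\codim V+e,\ \min_{\lambda\neq0}\codim V^\lambda\Big\}$$
in $\cS\times\kk^b$.
\end{lem}

\begin{proof}
Let $V_i\subseteq V$ be the locus where $\Theta$ has rank $e-i$. The part of our
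set lying over $V_i$ has codimension $\codim V_i+e-i$. This settles $i=0$. For
$i\ge1$, the pairs $(\xi,[\lambda])$ with $\xi\in V_i\cap V^\lambda$ form a set of
dimension $\dim V_i+i-1$. Projecting it to $\PP^{e-1}$ gives
$\dim V_i+i-1\le e-1+\max_{\lambda\ne0}\dim V^\lambda$, as required.
\end{proof}

\section{A local criterion for irreducibility}\label{s:local}

In this section we reduce irreducibility to a dimension estimate. We begin with
matrices of commuting linear forms.

\begin{lem}\label{l:linear}
Let $\cE$ be a finite-dimensional vector space, $\kappa\ge1$, and
$M\colon\cE\to\mat{\kappa}$ a linear map. If
$$\dim\left\{([u],[v])\in\PP^{\kappa-1}\times\PP^{\kappa-1}\colon
u^\ti M(E)v=0\text{ for all }E\in\cE\right\}\le\kappa-3,$$
then $\det M$ is an irreducible polynomial on $\cE$.
\end{lem}

\begin{proof}
Let $B_i$ be the set of $[v]$ for which $M(\cE)v$ has codimension $i$ in
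$\kk^\kappa$, and let
$$J_i=\{(E,[v])\in\cE\times B_i\colon M(E)v=0\}.$$
Then $J_i$ is a vector bundle of rank $\dim\cE-\kappa+i$ over $B_i$. For $i\ge1$
the hypothesis gives $\dim B_i+i-1\le\kappa-3$, so $\dim J_i\le\dim\cE-2$. It also
shows that the open set $B_0$ is nonempty, so $J_0$ is irreducible of dimension
$\dim\cE-1$.

The zero set $Z$ of $\det M$ is the union of the images of the $J_i$. Hence
$\det M$ is a nonzero form of degree $\kappa$, and $Z$ has pure codimension $1$. It
follows that $Z$ is the closure of the image of $J_0$, so $Z$ is irreducible. A
general $E\in Z$ has no preimage in $J_i$ for $i\ge1$, and has finitely many in
$J_0$. Thus $\ker M(E)$ is a line $[v]\in B_0$, and $\adj M(E)=vu^\ti$ with
$u\neq0$. The differential of $\det M$ at $E$ is $E'\mapsto u^\ti M(E')v$, which is
nonzero because $[v]\in B_0$. So $\det M$ has no repeated factor.
\end{proof}

Let $f\in\opm_d(R)$ and $X\in\mat{n}^g$. A pair of nonzero vectors
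$u,v\in\kk^{nd}$ is {\bf critical} at $X$ if
$$u^\ti f(X)=0,\qquad f(X)v=0,\qquad
u^\ti Df(X)[E]v=0\quad\text{for all }E\in\mat{n}^g.$$
The critical pairs form a closed subset $C(X)$ of $\PP^{nd-1}\times\PP^{nd-1}$.

Fix $Y\in\mat{m}^g$ and $N\ge0$. For $T\in\mat{N}^g$,
$H\in(\kk^{N\times m})^g$, $u,v\in\kk^{md}$ and $v'\in\kk^{Nd}$ we use the notation
\begin{equation}\label{e:border}
X=\begin{pmatrix}T&H\\0&Y\end{pmatrix},\qquad
\tilde u=\begin{pmatrix}0\\u\end{pmatrix},\qquad
\tilde v=\begin{pmatrix}v'\\v\end{pmatrix}.
\end{equation}
Given an affine subspace $\cT\subseteq\mat{N}^g$, possibly a single point, let
$$\Gamma(\cT)=\left\{(T,H,[u],[\tilde v])\colon T\in\cT,\ v\neq0,\
(\tilde u,\tilde v)\text{ is critical at }X\right\}.$$
In the next statement $f(T)$ is allowed to be singular for every $T\in\cT$. This is
what lets us treat polynomials that vanish at all scalar points.

\begin{prop}\label{p:border}
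Assume that $\kappa=\dim\ker f(Y)\ge1$, that $N=0$ or $\det f(\gX{N})\neq0$, and
that
\begin{equation}\label{e:hyp}
\dim\Gamma(\cT)\le\dim\cT+gNm+\kappa-3
\end{equation}
for some $\cT$. Then $\det f(\gX{N+m})$ is nonzero, and it is not a product of two
polynomials that both vanish at $T\oplus Y$ for all $T\in\mat{N}^g$.
\end{prop}

\begin{proof}
We first show that $T\mapsto\dim\Gamma(T)$ is upper semicontinuous on
$\mat{N}^g$. For a word $w$, the matrix $w(X)$ has diagonal blocks $w(T),w(Y)$, and
its upper right block is linear in $H$. Split $E$ in \eqref{e:der} into four blocks.
The two upper blocks contribute nothing to $\tilde u^\ti Df(X)[E]\tilde v$. The
conditions coming from the lower right block of $E$, from $\tilde u^\ti f(X)$, and
from the lower block of $f(X)\tilde v$ say that $([u],[v])\in C(Y)$. The remaining
conditions come from the lower left block of $E$ and the upper block of
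$f(X)\tilde v$. They form a homogeneous linear system in $(H,v')$. Its coefficients
are polynomials in $(T,u,v)$, and its rank does not change when $u$ and $v$ are
rescaled.

Let $S_\rho\subseteq\mat{N}^g\times C(Y)$ be the closed set on which this rank is at
most $\rho$, and let $S_\rho(T)$ be its fiber over $T$. Then
$$\dim\Gamma(T)=\max_\rho\big(\dim S_\rho(T)+gNm+Nd-\rho\big).$$
Since $C(Y)$ is projective, each function $T\mapsto\dim S_\rho(T)$ is upper
semicontinuous. Hence so is $T\mapsto\dim\Gamma(T)$.

By \eqref{e:hyp}, the inequality $\dim\Gamma(T)\le gNm+\kappa-3$ holds for some
$T\in\cT$. It therefore holds on a dense open subset of $\mat{N}^g$. Fix $T$ in this
subset with $f(T)$ invertible. For every $H$, the right and left kernels of $f(X)$
then have dimension $\kappa$, and their nonzero elements have the form $\tilde v$
with $v\neq0$ and $\tilde u$, respectively. So $C(X)$ is the fiber of $\Gamma(T)$
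over $H$, and for a general $H$ we get $\dim C(X)\le\kappa-3$.

For this $X$, choose bases in the source and target in which
$f(X)=I\oplus0_\kappa$. Let $M(E)$ be the lower right $\kappa\times\kappa$ block of
$Df(X)[E]$ in these bases. Up to a nonzero constant,
$$\det f(X+E)=\det M(E)+(\text{terms of degree}>\kappa\text{ in }E),$$
and $\det M$ is irreducible by Lemma \ref{l:linear}. In particular
$\det f(\gX{N+m})\neq0$. Suppose it equals $PQ$ with $P(T\oplus Y)=Q(T\oplus Y)=0$.
Then $P(X)=Q(X)=0$ by Lemma \ref{l:inv}(1). The lowest order terms of $P$ and $Q$
at $X$ then give a proper factorization of $\det M$, a contradiction.
\end{proof}

\section{Determinants of linear pencils}

In this section we prove Theorem \ref{ta:pencil} and its extension to matrices over
$R$. Let $L=A_0+\sum_{j=1}^gA_jx_j$ be a pencil of size $d$ and
$\cA=\spa\{A_0,\dots,A_g\}$. For a subspace $U\subseteq\kk^d$ write
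$\cA U=\sum_jA_jU$. As in \cite{HKV2}, $L$ is {\bf indecomposable} if
\begin{equation}\label{e:exp}
\dim\cA U>\dim U\qquad\text{whenever }0\neq U\neq\kk^d.
\end{equation}
An irreducible monic pencil is indecomposable, since $I\in\cA$ and $\cA$ has no
nontrivial invariant subspace. The {\bf corank} of $L$ is
$\min_{B\in\cA}\dim\ker B$. Monic pencils have corank $0$.

\subsection{The size bound}

The following elementary lemma is needed only to pass from $n\ge d$ to $n\ge d-1$.

\begin{lem}\label{l:three}
If $L$ is indecomposable of size $d\ge3$ and corank $0$, then $\dim\cA v\ge3$ for
all $v$ in a dense open subset of $\kk^d$.
\end{lem}

\begin{proof}
After multiplying $L$ by an invertible matrix we may assume $I\in\cA$. The
condition on $v$ is open, so suppose that $\dim\cA v\le2$ for all $v$.

Assume first that some $A\in\cA$ has no eigenspace of dimension $\ge d-1$. The
coordinates of $v\wedge Av$ are quadratic forms whose common zero set has
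codimension at least $2$, so they have no common factor. For $A'\in\cA$ we have
$v\wedge A'v=\phi(v)\,v\wedge Av$ with a rational function $\phi$. By coprimality
$\phi$ is a polynomial, and by degrees it is constant. Hence $A'-\phi A$ is a scalar
matrix. So $\cA=\spa\{I,A\}$, and an eigenvector of $A$ violates \eqref{e:exp}.

Otherwise $\cA$ is spanned by $I$ and matrices of rank one. By \eqref{e:exp}, two of
these have different ranges $\kk a_1$ and $\kk a_2$. For a general $v$, the space
$\cA v$ contains the independent vectors $v,a_1,a_2$, a contradiction.
\end{proof}

\begin{thm}\label{t:pencil}
Let $L$ be an indecomposable pencil of size $d\ge2$ and corank $k$. Then
$\det L(\gX{n})$ is irreducible for all $n\ge(k+1)(d-2)+1$.
\end{thm}

\begin{proof}
Let $\hat L=\sum_{j=0}^gA_jx_j$, a homogeneous pencil in $g+1$ variables. It
suffices to show that $\det\hat L$ is irreducible on $\mat{n}^{g+1}$. Indeed, it then
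has degree $dn>n$, so it remains prime after inverting $\det X_0$. The automorphism
$(X_0,X)\mapsto(X_0,X_0X)$ of $\GL_n(\kk)\times\mat{n}^g$ turns it into
$(\det X_0)^d\det L(X)$, so $\det L(\gX{n})$ is irreducible.

We apply Proposition \ref{p:border} to $\hat L$ with $m=1$, $Y=0$, $\kappa=d$ and
$N=n-1\ge(k+1)(d-2)$. By Lemma \ref{l:inv}(2), every nonconstant factor of a nonzero
$\det\hat L$ vanishes at all $T\oplus0$, so the proposition yields irreducibility.
Its nonvanishing hypothesis is clear if $k=0$. If $k\ge1$, then $N=0$ or
$N\ge d-1$, and (F3) applies. It remains to verify \eqref{e:hyp}.

Choose $B=\sum_j\sigma_jA_j$ with $\dim\ker B=k$. Let $\cT$ consist of the upper
triangular tuples $T$ such that every diagonal entry of $T_j$ equals $\sigma_j$. The
free entries of $X$ are those above the diagonal, and their number is
$\nu=\dim\cT+(g+1)N$. We must show that $\dim\Gamma(\cT)\le\nu+d-3$.

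Write $\tilde v=(v_1,\dots,v_n)$ with $v_i\in\kk^d$ and $v_n=v\neq0$, and put
$$W_i=\cA v_i+\dots+\cA v_n,\qquad d_i=\dim W_i.$$
The pair $(\tilde u,\tilde v)$ is critical if and only if $u^\ti W_1=0$ and
\begin{equation}\label{e:row}
Bv_i+\sum_{l>i}\sum_{j=0}^g(X_j)_{il}A_jv_l=0\qquad\text{for }i=1,\dots,N.
\end{equation}
Together with \eqref{e:exp} this gives $2\le d_n\le\dots\le d_1\le d-1$. In
particular $\Gamma(\cT)$ is empty if $d=2$, so let $d\ge3$. We bound the dimension
of the part of $\Gamma(\cT)$ with given $d_1,\dots,d_n$. To do so we first choose
$[v_n]$, then $v_i$ and the $i$th row of $X$ for $i=N,\dots,1$, and finally $[u]$.

Let $\beta$ be the dimension of $\{[v]\colon\dim\cA v=d_n\}$. At step $i$, the
double sum in \eqref{e:row} is a linear map from the free entries of the $i$th row
onto $W_{i+1}$. So we need $Bv_i\in W_{i+1}$, and for each such $v_i$ the row must
satisfy $d_{i+1}$ independent conditions. There are two cases.
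\begin{itemize}
\item If $d_i>d_{i+1}$, we use that $\{v_i\colon Bv_i\in W_{i+1}\}$ has dimension
at most $d_{i+1}+k$.
\item If $d_i=d_{i+1}$, then $v_i$ lies in
$U=\{a\in\kk^d\colon\cA a\subseteq W_{i+1}\}$. We have $v_n\in U$, and $U\neq\kk^d$
because $\cA\kk^d=\kk^d$. Hence $\dim U\le d_{i+1}-1$ by \eqref{e:exp}.
\end{itemize}
Compared with the number of free entries in its row, a step thus contributes at most
$k$ to the dimension in the first case and at most $-1$ in the second. The first
case occurs $t\le d_1-d_n$ times, and $[u]$ varies in dimension $d-1-d_1$. So the
dimension exceeds $\nu$ by at most
\begin{align*}
\beta+kt-(N-t)+(d-1-d_1)&\le\beta+(k+1)(d-1-d_n)-N\\
&\le\beta-(k+1)(d_n-1).
\end{align*}
If $k\ge1$ or $d_n\ge3$, this is at most $d-3$ because $\beta\le d-1$. If $k=0$ and
$d_n=2$, then $\beta\le d-2$ by Lemma \ref{l:three}, and we again get at most $d-3$.
\end{proof}

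The next example completes the proof of Theorem \ref{ta:pencil}.

\begin{exa}\label{ex:arrow}
Let $d\ge3$. In the variables $x,y_1,\dots,y_{d-1},z_1,\dots,z_{d-1}$ consider
$$L=\begin{pmatrix}
1-x&&&-y_1\\
&\ddots&&\vdots\\
&&1-x&-y_{d-1}\\
-z_1&\cdots&-z_{d-1}&1
\end{pmatrix}.$$
Its coefficients include the matrix units $E_{id}$ and $E_{di}$ for $i<d$, so $L$ is
irreducible. Let $n\le d-2$ and suppose that $Xa=a$ for some $0\neq a\in\kk^n$. The
$d-1$ vectors $Z_ia$ satisfy a nontrivial relation $\sum_ic_iZ_ia=0$. Then
$\sum_ic_i\,a\otimes e_i$ lies in the kernel of $L(X,Y,Z)$. So the hypersurface
$\fl_n(L)$ contains the hypersurface $\det(I-X)=0$. It also contains a point outside
it, namely $Y_1=Z_1=I$ with all other matrices zero. Hence $\fl_n(L)$ is reducible.
\end{exa}

\subsection{Matrices over a free algebra}

Over any field, every atom of $\opm_e(R)$ is stably associated to a nonconstant
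indecomposable pencil, with the identity summands now allowed to have different
sizes. This follows from \cite[Theorems 5.8.3 and 5.8.8]{Coh}, as explained in
\cite[Section 2]{HKV2}.

\begin{cor}\label{c:matrix}
Let $f\in\opm_e(R)$ be an atom, stably associated to an indecomposable pencil of
size $d$. Let $k=\min_{a\in\kk^g}\dim\ker f(a)$, so that $k\le e$. Then
$\det f(\gX{n})$ is irreducible for all positive $n\ge(k+1)(d-2)+1$.
\end{cor}

\begin{proof}
Let $L$ be the pencil. Invertible matrices over $R$ have constant nonzero
determinants on $\mat{n}^g$, so $\det f(\gX{n})$ and $\det L(\gX{n})$ are
proportional. Also $\dim\ker f(a)=\dim\ker L(a)$ for $a\in\kk^g$, so $L$ has corank
at most $k$. If $d\ge2$, apply Theorem \ref{t:pencil}. If $d=1$, then
$\det L(\gX{n})$ is the determinant of a generic matrix up to an affine change of
variables.
\end{proof}

\section{Determinants of irreducible polynomials}

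Corollary \ref{c:matrix} gives no bound in terms of the degree alone, since $d$ can
grow with the number of variables. In this section we prove Theorem \ref{ta:poly} by
applying Proposition \ref{p:border} to the polynomial itself.

\subsection{Degrees of factors}

We first show that every factor of the determinant is visible on a block of size
about $\de/2$.

\begin{lem}\label{l:visible}
Let $f\in R$ have degree $\de\ge1$, let $\ell=\lfloor\de/2\rfloor+1$ and
$n\ge4\ell$. For every nonconstant factor $P$ of $\det f(\gX{n})$ there is
$Y_P\in\fl_\ell(f)$ such that $P(Y_P\oplus X)=0$ for all $X\in\mat{n-\ell}^g$.
\end{lem}

\begin{proof}
Restrict to block diagonal tuples $X^1\oplus\dots\oplus X^t$ with $t\ge2$ blocks of
sizes $a_1,\dots,a_t\ge\ell$. By (F1), $\det f(\gX{n})$ and its restriction
$\prod_i\det f(X^i)$ both have degree $\de n$. Restriction cannot raise the degree of
$P$ or of its cofactor, so it preserves both degrees. By unique factorization, the
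restriction of $P$ is a product of divisors of the polynomials $\det f(X^i)$.

For $\ell\le a\le n-\ell$ let $P_a$ be the divisor belonging to the first block when
the sizes are $(a,n-a)$. It is defined up to a scalar. By Lemma \ref{l:inv}(1) we
can move any block to the front, so in general the restriction of $P$ is
proportional to $\prod_iP_{a_i}(X^i)$. With $\varphi(a)=\deg P_a$ we obtain
$\deg P=\sum_i\varphi(a_i)$. Comparing two blocks with three gives
$$\varphi(a+b)=\varphi(a)+\varphi(b)\qquad\text{for }a,b\ge\ell,\quad a+b\le n-\ell.$$
For $\ell\le a<2\ell$ we have $a+1+\ell\le n-\ell$, so
$\varphi(a+1)+\varphi(\ell)=\varphi(a)+\varphi(\ell+1)$. Thus $\varphi$ is affine on
$[\ell,2\ell]$. Since $\varphi(2\ell)=2\varphi(\ell)$, it has the form
$\varphi(a)=\alpha a$ there, and by additivity on all of $[\ell,n-\ell]$. Hence
$\deg P=\alpha n$ and $\alpha>0$. So $P_\ell$ is nonconstant, and we take $Y_P$ to
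be one of its zeros.
\end{proof}

\subsection{Common kernel vectors}\label{ss:kernel}

Fix $Y\in\mat{m}^g$ and $0\neq v\in\kk^m$. Let $\cT_N$ be the space of $g$-tuples of
strictly upper triangular $N\times N$ matrices. Let $\cS_N$ be the affine space of
pairs $(X,\tilde v)$ as in \eqref{e:border}, with $T\in\cT_N$ and $H,v'$ arbitrary.
Then
$$\dim\cS_N=\dim\cT_N+gNm+N.$$
For $N\ge1$, a point of $\cS_N$ has the form
$$X_j=\begin{pmatrix}0&y_j\\0&X_j^\circ\end{pmatrix},\qquad
\tilde v=\begin{pmatrix}y_0\\ \tilde v^\circ\end{pmatrix},$$
where $(X^\circ,\tilde v^\circ)\in\cS_{N-1}$, and the scalar $y_0$ and the rows
$y_1,\dots,y_g$ are arbitrary. From $p=p(0)+\sum_jx_j\partial_jp$ we get
\begin{equation}\label{e:rec}
p(X)\tilde v=\begin{pmatrix}
p(0)y_0+\sum_{j=1}^gy_j\,(\partial_jp)(X^\circ)\tilde v^\circ\\[1mm]
p(X^\circ)\tilde v^\circ\end{pmatrix}.
\end{equation}
For $p,q\in R$ define
$$V_N(p,q)=\{(X,\tilde v)\in\cS_N\colon p(X)\tilde v=q(X)\tilde v=0\}.$$
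The following estimate is the key step. For coprime $p$ and $q$, the $2N$ equations
coming from the first $N$ rows are independent up to an error that is linear in the
degrees.

\begin{lem}\label{l:euclid}
Let $p,q\in R$ be nonzero and right coprime. Then
$$\codim V_N(p,q)\ge2N-\ve(\deg p+\deg q-2)$$
holds with $\ve=2$. If $(p(0),q(0))\neq(0,0)$, it holds with $\ve=1$.
\end{lem}

\begin{proof}
If $p$ or $q$ is constant, then $V_N(p,q)$ is empty because $v\neq0$. So let both be
nonconstant, and let $\theta$ denote the claimed bound. We use induction on $N$, for
all pairs $(p,q)$ at once. For $N=0$ we have $\theta\le0$.

Let $N\ge1$ and $V=V_{N-1}(p,q)$, so that $\codim V+2\ge\theta$. By \eqref{e:rec},
$V_N(p,q)$ is given over $V$ by two homogeneous linear equations in
$y=(y_0,\dots,y_g)$. Let $0\neq\lambda\in\kk^2$ and $r=\lambda_1p+\lambda_2q$. In the
notation of Lemma \ref{l:count}, $V^\lambda$ is empty if $r(0)\neq0$. Otherwise it
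consists of the points of $V$ with
$$(\partial_jr)(X^\circ)\tilde v^\circ=0\qquad\text{for all }j.$$
With $s$ and $\mu$ from Lemma \ref{l:step} we then have
$V^\lambda\subseteq V_{N-1}(s,\partial_\mu r)$. Moreover, if $(p(0),q(0))\neq(0,0)$,
then $s(0)\neq0$, because $r(0)=0$ and $\spa\{r,s\}=\spa\{p,q\}$. In either case the
induction hypothesis gives
$$\codim V^\lambda\ge2(N-1)-\ve(\deg p+\deg q-3)=\theta-2+\ve.$$
For $\ve=2$ the claim now follows from Lemma \ref{l:count}.

If $(p(0),q(0))\neq(0,0)$, then only one $[\lambda]\in\PP^1$ satisfies $r(0)=0$. The
linear system has rank $1$ on this $V^\lambda$ and rank $2$ on the rest of $V$. Hence
$\codim V_N(p,q)\ge\min\{\codim V+2,\codim V^\lambda+1\}\ge\theta$ for $\ve=1$.
\end{proof}

To use the lemma, we extract a second polynomial from the criticality condition. Let
$f\in R$ have degree $\de\ge1$. For $u,a\in\kk^m$ and $1\le j\le g$ define
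$$c_{f,u,a,j}=\sum_{w',w''}f_{w'x_jw''}\,\big(u^\ti w'(Y)a\big)\,w''\ \in R.$$
Given $\eta\in\kk^{N+m}$, let $E$ be the tuple with
$E_j=\left(\begin{smallmatrix}0\\a\end{smallmatrix}\right)\eta^\ti$ and all other
entries zero. By \eqref{e:der}, all $X,\tilde u,\tilde v$ as in \eqref{e:border}
satisfy
\begin{equation}\label{e:c}
\tilde u^\ti Df(X)[E]\tilde v=\eta^\ti c_{f,u,a,j}(X)\tilde v.
\end{equation}
We have $\deg c_{f,u,a,j}\le\de-1$. Its part of degree $\de-1$ is
$(u^\ti a)\,\partial_jf^{\rm top}$, where $f^{\rm top}$ is the leading form of $f$.
So for every $u\neq0$ there are $a$ and $j$ such that $c_{f,u,a,j}$ is nonzero of
degree $\de-1$.

\subsection{Irreducibility at linear size}

We can now prove the main theorem.

\begin{thm}\label{t:poly}
Let $f\in R$ have degree $\de\ge1$. Assume that $n\ge6\de-1$, or that
$f(\kk^g)\neq\{0\}$ and $n\ge4\de+2$. Then $f$ is an atom if and only if
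$\det f(\gX{n})$ is irreducible.
\end{thm}

\begin{proof}
By (F1), a proper factorization of $f$ gives a proper factorization of
$\det f(\gX{n})$. Conversely, let $f$ be an atom. Under the first assumption put
$\ve=2$. Under the second, translate the variables so that $f(0)\neq0$ and put
$\ve=1$. With $\ell=\lfloor\de/2\rfloor+1$, in both cases $n\ge4\ell$ and
\begin{equation}\label{e:n}
n\ge2(\de+2)+1+\ve(2\de-3).
\end{equation}

The polynomial $\det f(\gX{n})$ is nonconstant by (F1). Suppose it equals $PQ$ with
$P$ and $Q$ nonconstant. Take $Y_P$ and $Y_Q$ from Lemma \ref{l:visible}, and set
$$Y=Y_P\oplus Y_Q,\qquad m=2\ell,\qquad N=n-m,\qquad\kappa=\dim\ker f(Y).$$
Then $1\le\kappa\le m\le\de+2$, and $\det f(\gX{N})\neq0$ by (F1). By Lemma
\ref{l:inv}(1), both $P$ and $Q$ vanish at $T\oplus Y$ for all $T$. This contradicts
Proposition \ref{p:border} once we verify \eqref{e:hyp} for $\cT=\cT_N$.

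Project $\Gamma(\cT_N)$ to $\PP(\ker f(Y)^\ti)\times\PP(\ker f(Y))$, which has
dimension $2\kappa-2$. Fix $u$ and $v$, and choose $c=c_{f,u,a,j}$ nonzero of degree
$\de-1$. Since $f$ is an atom of larger degree, $f$ and $c$ are right coprime. By
\eqref{e:c}, the fiber over $([u],[v])$ embeds in $V_N(f,c)$. Lemma \ref{l:euclid}
therefore gives
$$\dim\Gamma(\cT_N)\le2\kappa-2+\dim\cT_N+gNm-N+\ve(2\de-3).$$
Finally, \eqref{e:n} implies $N\ge\kappa+1+\ve(2\de-3)$, and \eqref{e:hyp} follows.
\end{proof}

\begin{exa}\label{ex:al}
For $\de\ge3$ let
$s_\de=\sum_{\pi}\operatorname{sgn}(\pi)\,x_{\pi(1)}\cdots x_{\pi(\de)}$ be the
standard polynomial, and let
$$f=(1+x_1)(1+x_2)+s_\de.$$
In a proper factorization $s_\de=ab$, the factors would be multilinear in disjoint
sets of variables. No monomial of $s_\de$ could then begin with a variable of $b$,
which is false. So $s_\de$ is an atom, and hence so is $f$. If $n\le\de/2$, then
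$s_\de$ vanishes on $\mat{n}$ by the Amitsur--Levitzki theorem \cite{AL}, and
$$\det f(\gX{n})=\det(I+\gX{n}_1)\det(I+\gX{n}_2).$$
\end{exa}

\section{A Nullstellensatz at a single size}

In this section we prove Theorem \ref{ta:null}. In view of Theorem \ref{t:poly}, the
task is to distinguish atoms by their determinants. We do this by running the count
of Subsection \ref{ss:kernel} with two kernel vectors.

\begin{prop}\label{p:sep}
Let $f,h\in R$ be atoms of degree $\de$ and let $n\ge18\de-9$. If $\det f(\gX{n})$
and $\det h(\gX{n})$ are proportional, then $f$ and $h$ are stably associated.
\end{prop}

\begin{proof}
Suppose they are not stably associated. Put $m=6\de-1$ and $N=n-m\ge12\de-8$.
Restriction to block diagonal tuples shows that the two determinants are also
proportional at the sizes $m$ and $N$.

\emph{Step 1: choice of $Y$.} By Theorem \ref{t:poly} and (F1), $\det h(\gX{m})$ is
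irreducible of degree $\de m$. Fix $i$ with $\partial_ih\neq0$. Then
$\det(\partial_ih)(\gX{m})$ is nonzero and has smaller degree. So there is
$Y\in\fl_m(h)=\fl_m(f)$ at which $\det h$ has nonzero differential and
$(\partial_ih)(Y)$ is invertible. By Jacobi's formula the adjugates of the singular
matrices $f(Y)$ and $h(Y)$ are nonzero. Thus
$$\adj f(Y)=vu^\ti,\qquad\adj h(Y)=zu_1^\ti$$
for some nonzero vectors $u,v,u_1,z\in\kk^m$.

Write $\tilde z=\left(\begin{smallmatrix}z'\\z\end{smallmatrix}\right)$. For
$K\ge0$ let $\cS'_K$ be the affine space of triples $(X,\tilde v,\tilde z)$ with
$(X,\tilde v)\in\cS_K$ and $z'\in\kk^K$. For $p,p',q,q'\in R$ let
$V'_K(p,p';q,q')\subseteq\cS'_K$ be defined by
\begin{equation}\label{e:four}
f(X)\tilde v=h(X)\tilde z=p(X)\tilde v+p'(X)\tilde z=q(X)\tilde v+q'(X)\tilde z=0.
\end{equation}

\emph{Step 2: an upper bound on the codimension.} Let $T\in\mat{N}^g$ be such that
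$f(T)$, and hence $h(T)$, is invertible. For every $H$ there are unique $v',z'$ with
$f(X)\tilde v=h(X)\tilde z=0$. The block triangular form gives
$$\adj f(X)=\det f(T)\,\tilde v\tilde u^\ti,\qquad
\adj h(X)=\det h(T)\,\tilde z\tilde u_1^\ti,$$
where $\tilde u_1=\left(\begin{smallmatrix}0\\u_1\end{smallmatrix}\right)$. Comparing
the differentials of the two determinants at $X$, we get
$$\tilde u^\ti Df(X)[E]\tilde v=\gamma\,\tilde u_1^\ti Dh(X)[E]\tilde z
\qquad\text{for all }E,$$
with a constant $\gamma$ independent of $T$ and $H$. Choose $a,j$ so that
$c=c_{f,u,a,j}$ is nonzero of degree $\de-1$, and put $c'=-\gamma\,c_{h,u_1,a,j}$. By
\eqref{e:c}, $c(X)\tilde v+c'(X)\tilde z=0$. So \eqref{e:four} holds for
$(p,p';q,q')=(f,0;c,c')$.

The lower blocks of these equations do not involve $T,H,v',z'$, so they hold
identically. The upper blocks form a homogeneous linear system in $(H,v',z')$ whose
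coefficients are polynomials in $T$. For a general $T$ it has a solution over every
$H$, so its rank is at most $2N$. The rank is then at most $2N$ for all $T$, in
particular on $\cT_N$. Therefore
\begin{equation}\label{e:upper}
\codim V'_N(f,0;c,c')\le2N.
\end{equation}

\emph{Step 3: a lower bound on the codimension.} We claim that if $p,q$ are nonzero
and right coprime, and $\deg p',\deg q'<\de$, then
\begin{equation}\label{e:lower}
\codim V'_K(p,p';q,q')\ge3(K-\deg p-\deg q)-6\de+6.
\end{equation}

Suppose first that $p$ or $q$ is constant, say $p=1$. Then
$\tilde v=-p'(X)\tilde z$ on our set. If $p'=0$, the set is empty. Otherwise,
forgetting $\tilde v$ embeds it in $V_K(h,fp')$, formed with $z$ in place of $v$. By
Lemma \ref{l:schur}, $h$ and $fp'$ are right coprime, and their degrees add up to at
most $3\de-1$. Since $\dim\cS'_K=\dim\cS_K+K$, Lemma \ref{l:euclid} shows that the
codimension is at least $3K-2(3\de-3)$. This implies \eqref{e:lower}.

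Now let $p$ and $q$ be nonconstant, and use induction on $K$. For $K=0$ the bound is
negative. Let $K\ge1$ and $V=V'_{K-1}(p,p';q,q')$. By \eqref{e:rec}, the first rows
of the last three equations in \eqref{e:four} are homogeneous linear equations over
$V$ in the new coordinates. We apply Lemma \ref{l:count} to them with $e=3$. The
term $\codim V+3$ satisfies the required bound by induction. For
$0\neq\lambda\in\kk^3$ put
$$r=\lambda_1p+\lambda_2q,\qquad r'=\lambda_1p'+\lambda_2q'+\lambda_3h.$$
If $V^\lambda$ is nonempty, then $r(0)=0$, and on $V^\lambda$ we have
$$(\partial_jr)(X^\circ)\tilde v^\circ+(\partial_jr')(X^\circ)\tilde z^\circ=0
\qquad\text{for all }j.$$
In this case $(\lambda_1,\lambda_2)\neq(0,0)$, since otherwise the last $m$
coordinates would give $(\partial_ih)(Y)z=0$. Take $s\in\{p,q\}$ and $\mu$ from Lemma
\ref{l:step}, and let $s'\in\{p',q'\}$ be the partner of $s$. Then
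$$V^\lambda\subseteq V'_{K-1}(s,s';\partial_\mu r,\partial_\mu r').$$
As $\deg\partial_\mu r'<\de$, the induction hypothesis applies to this set. Here $K$
has dropped by $1$ and the sum of the degrees by at least $1$. So $\codim V^\lambda$
is at least the right-hand side of \eqref{e:lower}, and the claim follows.

Finally, $f$ and $c$ are right coprime, so \eqref{e:upper} and \eqref{e:lower} give
$3N-12\de+9\le2N$. This contradicts $N\ge12\de-8$.
\end{proof}

\begin{thm}\label{t:null}
Let $\de\ge1$, let $f,h\in R$ be nonzero of degree at most $\de$, and let
$n\ge18\de-9$. The following are equivalent:
\begin{enumerate}
\item $\fl_n(f)\subseteq\fl_n(h)$;
\item $\fl(f)\subseteq\fl(h)$;
\item every atomic factor of $f$ is stably associated to an atomic factor of $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Stably associated polynomials have the same free locus, so
(3)$\Rightarrow$(2)$\Rightarrow$(1). Assume (1), and let $f_1$ be an atomic factor of
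$f$. By Theorem \ref{t:poly}, $f_1$ and all atomic factors of $h$ have irreducible
determinants at size $n$. By Hilbert's Nullstellensatz, $\det f_1(\gX{n})$ divides
$\det h(\gX{n})$. It is therefore proportional to $\det h_1(\gX{n})$ for an atomic
factor $h_1$ of $h$. Then $\deg f_1=\deg h_1\le\de$ by (F1), and Proposition
\ref{p:sep} applies.
\end{proof}

\begin{rem}
Only the bound in Theorem \ref{ta:pencil} is shown to be exact. For $\de\ge3$, the
best threshold in Theorem \ref{ta:poly} lies between $\lfloor\de/2\rfloor+1$ and
$6\de-1$, and we do not determine it. The bound in Theorem \ref{t:pencil} is linear
in $d$ for bounded corank and at most $(d-1)^2$ in general. We do not know whether
$n\ge d-1$ suffices for every indecomposable pencil.
\end{rem}

\end{document}
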